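\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ex}{\mathsf{exp}}
\newcommand{\inact}{\mathbf{0}}
\newcommand{\out}[2]{#1!\langle #2\rangle}
\newcommand{\inp}[2]{#1?(#2)}
\newcommand{\ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\coNEXP}{\textup{\textsc{coNExpTime}}}
\newcommand{\NEXP}{\textup{\textsc{NExpTime}}}

\title{Deciding privacy in the $\pi$-calculus with exclusive-or\\ and Diffie--Hellman exponentiation}
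\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that privacy is decidable for bounded concurrent systems that hide personal data by cryptographic and algebraic means. We work in an applied $\pi$-calculus with groups, where requirements such as anonymity and unlinkability are equivalences between processes. We prove that trace equivalence and labelled bisimilarity of replication-free processes are decidable for every subterm convergent theory combined with exclusive-or, Abelian groups and Diffie--Hellman exponentiation. Both problems are \coNEXP-complete. Nondeterminism, private channels and else-branches are unrestricted. To our knowledge, decidability was open even for exclusive-or together with standard encryption and hashing. The proof rests on a small-attack theorem: an adversary that must succeed against many executions at once can be replaced by one of size polynomial in the description of those executions. We illustrate the setting with two toll-collection schemes.
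\end{abstract}

\section{Introduction}

Systems that process personal data seldom protect it by withholding it altogether. They pass it on under a pseudonym, a mask or an encryption, so that the recipient can use it without learning whom it concerns. Whether this works depends on everything the recipient is able to do. It may take part in several sessions, choose its own messages, and exploit the algebra of the operations that hide the data.

\subsection{From permissions to indistinguishability}

Kouzapas and Philippou~\cite{KP} introduced the Privacy calculus, in which a policy grants permissions to groups and a type system ensures that no group exceeds them. Anonymisation is a primitive of that calculus, and identification is recognised as a particular kind of comparison. The question behind these permissions is whether an adversary can in fact identify a data subject, or link two of her actions.

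When anonymisation is implemented by cryptography, this question is expressed as an equivalence in the applied $\pi$-calculus~\cite{ABF,ACRR}: the system must look the same whichever subject is using it. With replication, such equivalences are undecidable even in very small fragments~\cite{CCD15}. The search for decision procedures has therefore centred on \emph{bounded} systems, which run finitely many sessions against an adversary that may send messages of any size.

The most general result we know for bounded systems is that of Cheval, Kremer and Rakotonirina~\cite{DeepSec}. It covers constructor--destructor subterm convergent theories, such as encryption, signatures and hashing. It does not cover exclusive-or or Diffie--Hellman exponentiation, on which RFID protocols, mobile telephony and electronic passports rely. For these operators, reachability properties were shown decidable in 2003~\cite{CKRTxor,CS,CKRTdh}. The results for equivalence either treat a group operation in isolation~\cite{DKP} or give procedures with no guarantee of termination~\cite{BDGK,BDS}. The objective of this paper is to close that gap.

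\subsection{Contribution}

\begin{description}
\item[Calculus and Policies] In Sections~\ref{sec:calculus} and~\ref{sec:policy} we fix an applied $\pi$-calculus with groups and express privacy policies as equivalences. Messages may combine an arbitrary subterm convergent theory with exclusive-or, Abelian groups and exponentiation.

\item[Small Attacks] The main technical result is Theorem~\ref{thm:small}. Given a tree of symbolic executions, every adversary can be replaced by one of polynomial size that is at least as successful on each of them.

\item[Decidability] We deduce that trace equivalence and labelled bisimilarity of bounded processes are \coNEXP-complete (Theorem~\ref{thm:main}), and so is policy satisfaction (Corollary~\ref{cor:policy}). The algebraic operators thus leave the worst-case complexity where it was for the theories of~\cite{DeepSec}.

\item[Use Cases] Section~\ref{sec:cases} presents two toll-collection schemes that never reveal an identity, yet can be linked through the algebraic laws.
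\end{description}

\section{Overview of the Approach}\label{sec:overview}

\subsection{An algebraic leak}

\begin{exa}\label{ex:tag}
A toll tag holds a secret identity $i$. At each gantry it announces a fresh number $r$, receives a challenge $x$, and returns a hash:
\[
T(i)=(\nu r)\,\out{a}{r}.\,\inp{a}{x}.\,\out{a}{h(x+r,\,i)}.\,\inact .
\]
Here $+$ is exclusive-or. The identity is never sent, and each answer appears to be randomised by $r$. However, a gantry that echoes $r$ as its challenge always receives $h(0,i)$, and can follow the car.
\end{exa}

An attack of this kind is a finite object and can be checked. The difficulty is to establish that there is no attack, since the adversary has infinitely many ways of computing each message. We need a bound on the size of a smallest attack.

\subsection{Methodology}

An attack on a reachability property concerns one execution. An attack on an equivalence must defeat every execution with which the other process might respond. The same computation of the adversary then produces different messages in different executions, and a simplification that is harmless in one may be fatal in another.

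We deal with this by viewing the adversary as a straight-line program and comparing each execution with a reference execution, one instruction at a time. As long as the program's values satisfy the same linear relations on both sides, a simplification valid on one side is valid on the other. At the first instruction where the relations differ, the adversary has told the two apart. We keep that instruction and disregard the rest of the execution. The proof then has three steps.

\begin{enumerate}
\item We remove instructions that recompute known values. Afterwards only polynomially many instructions can extract anything from a message.
\item We replace almost all remaining instructions by fresh names, simultaneously in all executions. This bounds the number of instructions.
\item For Abelian groups, the integer coefficients in the program may still be large. They obey polynomial constraints, which become linear after a change of variables.
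\end{enumerate}

\section{Calculus}\label{sec:calculus}

\subsection{Messages}

\begin{defi}[Theory]\label{def:theory}
A \emph{theory} consists of the following.
\begin{enumerate}
\item A finite set of sorts, each of which is \emph{plain}, \emph{binary} or \emph{integral}. A sort that is not plain has public operations $+,-,0$ satisfying the laws of Abelian groups. A binary sort also satisfies $x+x=0$.
\item A finite set $\F$ of sorted function symbols, each public or private, and a finite convergent rewrite system $\R$ over $\F$. The right side of each rule is a proper subterm of its left side or a ground normal form.
\item Optionally, a public symbol $\ex:s\times s'\to s$, where $s'$ is not plain, with the laws
\[
\ex(\ex(x,y),z)=\ex(x,y+z),\qquad \ex(x,0)=x .
\]
\end{enumerate}
Each sort has infinitely many public names and infinitely many private names.
\end{defi}

Binary sorts model exclusive-or. Integral sorts model Abelian groups, such as the group of Diffie--Hellman exponents, which we write additively. Sorts are only a convenience: Appendix~\ref{app:enc} shows that the usual unsorted union of these theories is a special case.

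A \emph{combination} of objects of one sort is a formal linear combination, with coefficients in $\ZZ$ for an integral sort and in $\ZZ/2$ for a binary sort. In a plain sort it is a single object. A sort-preserving map is \emph{linear} if it commutes with combinations.

We describe messages by their normal forms. A \emph{value} is a combination of atoms, and an \emph{atom} is one of the following:
\begin{itemize}
\item a name;
\item an $\F$-atom $f(v_1,\dots,v_k)$, where the $v_i$ are values and no left side of $\R$ matches;
\item an $\ex$-atom $\ex(b,e)$, where $b$ is a value other than an $\ex$-atom and $e$ is a nonzero value.
\end{itemize}
An atom is identified with the combination consisting of it alone, with coefficient $1$. In matching, a variable matches any value, repeated variables must match equal values, and a proper subterm with head $f$ matches only an $\F$-atom with head $f$.

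Terms are evaluated bottom-up. The group operations act on combinations. Every other evaluation step is called an \emph{operation}, and it either \emph{creates} an atom or \emph{reduces}.
\begin{itemize}
\item A name creates itself.
\item An application $f(\vec v)$ with $f\in\F$ creates the atom $f(\vec v)$ if no rule matches. Otherwise it reduces to the instance of the right side of the first matching rule. It then \emph{inspects} the atoms matched by the non-variable proper subterms of that rule's left side.
\item For an application $\ex(u,e)$, let $(b,e')$ be the arguments of $u$ if $u$ is an $\ex$-atom, in which case the operation \emph{inspects} $u$. Otherwise let $(b,e')=(u,0)$. The operation reduces to $b$ if $e'+e=0$, and creates $\ex(b,e'+e)$ otherwise.
\end{itemize}

\begin{lem}\label{lem:free}
Two ground terms are equal in the theory if and only if they have the same value. Every sort-preserving map from names to values extends to an endomorphism of the algebra of values.
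\end{lem}

\begin{proof}
Each ground term is equal in the theory to its value, so it suffices to check that values satisfy the laws. The group laws hold by construction. The map $u\mapsto(b,e')$ above is a bijection from the values of sort $s$ to the pairs whose first component is not an $\ex$-atom, and $\ex(\cdot,e)$ adds $e$ to the second component. This gives the laws of $\ex$.

Now regard each value that is not an $\F$-atom as a constant. Values are then exactly the $\R$-normal forms over these constants. Applying $f\in\F$ is application followed by normalisation, since one rewrite step at the root yields a normal form. By convergence, the rules of $\R$ hold. Values therefore form the free algebra of the theory on the names.
\end{proof}

\subsection{Labelled Transition Semantics}

Processes follow the syntax of~\cite{KP}, with terms as messages and without replication or stores:
\[
P ::= \inact \;\mid\; \out{u}{t}.P \;\mid\; \inp{u}{x}.P \;\mid\; (\nu n)P \;\mid\; P\,|\,P \;\mid\; \ite{t=t'}{P}{P} \;\mid\; \mathsf{G}[P].
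\]
Channels $u$ are terms of one fixed sort. A store that is accessed a bounded number of times can be programmed with private channels. The construct $\mathsf G[P]$ places $P$ in the group $\mathsf G$ and has no effect on transitions.

Since there is no replication, we may rename bound names to distinct fresh private names and erase restrictions and groups. A \emph{configuration} $(\PP;\Phi)$ is a multiset $\PP$ of closed processes, with parallel compositions flattened, and a list $\Phi$ of values called the \emph{frame}. The frame records what the adversary has received, and is initially empty.

A \emph{recipe} $\xi$ is a term built from public names, public symbols and handles $w_1,w_2,\dots$. We write $\xi\Phi$ for its value when $w_i$ denotes the $i$th entry of $\Phi$. The transitions are as follows, where messages must have the sort of the variable they replace.
\[
\begin{array}{rcll}
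(\PP,\ \ite{t=t'}{P}{Q};\Phi) &\xrightarrow{\ \tau\ }& (\PP,P;\Phi) & \text{if } t=t'\\
(\PP,\ \ite{t=t'}{P}{Q};\Phi) &\xrightarrow{\ \tau\ }& (\PP,Q;\Phi) & \text{if } t\neq t'\\
(\PP,\ \out{u}{t}.P,\ \inp{u'}{x}.Q;\Phi) &\xrightarrow{\ \tau\ }& (\PP,P,Q\{t/x\};\Phi) & \text{if } u=u'\\
(\PP,\ \inp{u}{x}.P;\Phi) &\xrightarrow{\xi?\zeta}& (\PP,P\{\zeta\Phi/x\};\Phi) & \text{if } \xi\Phi=u\\
(\PP,\ \out{u}{t}.P;\Phi) &\xrightarrow{\ \xi!\ }& (\PP,P;\Phi\cdot t) & \text{if } \xi\Phi=u
\end{array}
\]
Equality means equality of values. An output label also records the sort of its message.

\begin{defi}[Equivalences]
Two frames with the same sequence of sorts are \emph{statically equivalent} if the same pairs of recipes have equal values in both.

Two processes are \emph{trace equivalent} if every execution of either is matched by an execution of the other with the same visible labels and a statically equivalent final frame.

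\emph{Labelled bisimilarity} is the largest symmetric relation on configurations such that related configurations have statically equivalent frames, and every step of one is matched by the other with related results. A step labelled $\tau$ is matched by zero or more $\tau$-steps. A visible step is matched by a step with the same label, preceded and followed by $\tau$-steps.
\end{defi}

\section{Privacy Policy}\label{sec:policy}

A \emph{system} is a process $S$ whose free variables stand for private data. A \emph{database} $D$ assigns ground terms to these variables, giving a closed process $S(D)$. For a set $\GG$ of groups, let $S^{\GG}$ be obtained by replacing each outermost $\mathsf G[P]$ with $\mathsf G\in\GG$ by a process that sends the free names and free variables of $P$ on a public channel. In this way the adversary takes over the groups in $\GG$.

\begin{defi}[Policy Satisfaction]
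A \emph{policy} is a finite list of clauses $(\GG,D,D')$. A system $S$ \emph{satisfies} the policy if $S^{\GG}(D)$ and $S^{\GG}(D')$ are equivalent for every clause. The equivalence may be either trace equivalence or labelled bisimilarity.
\end{defi}

A clause expresses anonymity when $D'$ is $D$ with two identities exchanged. It expresses unlinkability when two sessions belong to one subject in $D$ and to two subjects in $D'$. It expresses confidentiality when $D$ and $D'$ differ in an attribute of a subject.

\section{Scenarios and Programs}\label{sec:scenarios}

We now separate the two parts of an attack. A scenario describes the executions involved, and a program describes the adversary's computation. In a rooted tree, ``above'' means ``a proper ancestor of''.

\begin{defi}[Scenario]
A \emph{scenario} is a finite rooted tree of \emph{send}, \emph{read} and \emph{idle} vertices, whose leaves are idle. Each send vertex $p$ has a variable $x_p$. In addition:
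\begin{itemize}
\item each read vertex has a \emph{left term};
\item each leaf has a \emph{right term} for every read vertex above it, of the same sort as the left term;
\item each leaf has two finite sets of equations, its \emph{left guards} and \emph{right guards}.
\end{itemize}
The terms for a read vertex, and the guards of a leaf, use only variables of send vertices above that vertex or leaf. The size of a scenario includes its theory. Terms are written as directed acyclic graphs.
\end{defi}

Thus the left side is one tree of executions, while every leaf brings its own execution for the right side.

\begin{defi}[Program]
A \emph{program} for a scenario is obtained by inserting chains of \emph{compute} vertices directly above vertices of the tree. Read and compute vertices are called \emph{registers}, and each has a sort. A \emph{form} is a combination of registers.

Each send vertex carries a form over the registers above it. Each compute vertex carries either a public name, or a public symbol of $\F\cup\{\ex\}$ together with a form over the registers above it for each argument. Coefficients are written in binary.
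\end{defi}

Given a program, each leaf determines a left \emph{run} and a right run. A run first evaluates the ground right sides of $\R$, and then follows the path to the leaf. At a send vertex $p$ it binds $x_p$ to the value of the form. At a read vertex it evaluates the left or the right term. At a compute vertex it performs the operation. Finally it evaluates its guards. The values of its read registers make up its \emph{frame}. Left runs coincide on the common parts of their paths.

A program \emph{separates} a leaf if some two forms over the registers above the leaf have equal values in exactly one of its two runs.

\begin{lem}\label{lem:eval}\leavevmode
\begin{enumerate}
\item If a program separates a leaf, the two frames of that leaf are not statically equivalent.
\item Suppose each send vertex is given a recipe over the read vertices above it. Then some program sends the values of these recipes and separates every leaf whose frames are not statically equivalent.
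\item The runs can be computed, and separation decided, in time polynomial in the size of the scenario and the program.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), every form unfolds to a recipe, the same on both sides. For (2), compute the subterms of each recipe directly above its send vertex. Directly above each leaf with inequivalent frames, compute the subterms of a distinguishing pair of recipes.

For (3), keep a table of the atoms created so far, and store values as coefficient vectors. An operation adds at most one atom. Evaluating a form adds polynomially many bits to the coefficients, and a sum adds at most one bit. In a plain sort, separation is checked on pairs of registers. In the other sorts it amounts to comparing the kernels of two matrices.
\end{proof}

\begin{defi}[Replacement]\label{def:replace}
Let $\Pi$ and $\Pi'$ be programs for one scenario. We say that $\Pi'$ \emph{replaces} $\Pi$ if the following hold for every leaf.
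\begin{enumerate}
\item Its left guards have the same truth values under both programs.
\item Either $\Pi'$ separates it, or $\Pi$ does not separate it and its right guards have the same truth values under both programs.
\end{enumerate}
\end{defi}

Replacement is transitive.

\section{Small Attacks}\label{sec:small}

In this section we prove the following theorem.

\begin{thm}[Small Attacks]\label{thm:small}
There is a polynomial $q$ such that every program for a scenario of size $n$ is replaced by a program of size at most $q(n)$.
\end{thm}

Throughout, ``polynomial'' means bounded by a fixed polynomial in $n$, independently of the program.

Suppose that a program separates a leaf. The \emph{break} of the leaf is the first register $g$ on its path such that two forms over $g$ and the registers above $g$ have equal values in exactly one of its runs. We call such a pair of forms a \emph{witness}. From now on \emph{the right run of a separated leaf stops after its break, and its guards are discarded}. To show that a new program replaces the old one, it suffices to preserve the truth values of the remaining guards and to keep the separated leaves separated.

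The definition of a break gives the following property.

\begin{quote}
\textbf{Agreement.} If $g$ is not the break of any leaf, then all runs through $g$ satisfy the same equalities between forms over $g$ and the registers above $g$.
\end{quote}

Indeed, all left runs through $g$ coincide up to $g$. A right run through $g$ has not yet reached its break, so it agrees with them.

\begin{lem}\label{lem:origin}
At each point of a run, every value computed so far, and every argument of an atom created so far, is a combination of atoms created so far. Every inspected atom was created earlier. A reducing operation returns one of its own arguments, an argument of an atom that it inspects, or a ground right side of $\R$.
\end{lem}

\begin{proof}
The last statement follows from the definition of evaluation. The others follow by induction along the run. An inspected atom is a computed value or an argument of another inspected atom, so it was created earlier. The result of a reducing operation is then covered by the induction hypothesis. The arguments of a created atom are arguments of the operation, arguments of an inspected atom, or sums of these.
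\end{proof}

\subsection{Tight Programs}

A register is \emph{special} if it is a read vertex or the break of some leaf, and \emph{ordinary} otherwise. There are at most $n$ special registers. An operation of a run is \emph{fixed} if it is not performed at an ordinary register. Each run has polynomially many fixed operations.

\begin{defi}[Tight Program]
A program is \emph{tight} if, in every run and for every ordinary register $g$ on it, the following hold.
\begin{enumerate}
\item[(T1)] The value of $g$ is not the value of a form over the registers above $g$.
\item[(T2)] If $g$ applies $\ex$, then its first argument is not the value of an ordinary $\ex$-register above $g$.
\end{enumerate}
\end{defi}

By (T1), the ordinary registers of a run have pairwise distinct values.

\begin{lem}\label{lem:tight}
Every program is replaced by a tight program.
\end{lem}

\begin{proof}
We treat the ordinary registers from the root downwards. Suppose that $g$ violates (T1) in some run, with the form $y$. By Agreement, $g$ and $y$ have equal values in every run through $g$. We delete $g$ and substitute $y$ for it in all forms.

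Suppose instead that $g=\ex(y,z)$ satisfies (T1) but violates (T2) in some run, with the register $g'=\ex(y',z')$. By Agreement, $y$ and $g'$ have equal values in every run through $g$. We change $g$ to $\ex(y',z'+z)$, which has the same value in these runs. The value of $y'$ differs from that of every ordinary $\ex$-register above $g'$, by (T2) for $g'$. It also differs from that of $g'$ and of every ordinary register below $g'$, by (T1). Hence $g$ now satisfies (T2).

Neither change alters the value of a remaining register, or of a variable, in any run. So the breaks and the truth values of the guards are unchanged.
\end{proof}

\begin{lem}\label{lem:few}
In each run of a tight program:
\begin{enumerate}
\item an atom inspected by an ordinary $\ex$-register was created by a fixed operation;
\item only polynomially many ordinary registers reduce.
\end{enumerate}
\end{lem}

\begin{proof}
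An $\ex$-register inspects only its first argument. By Lemma~\ref{lem:origin}, this atom was created by an earlier $\ex$-operation. By (T2), that operation is fixed. This proves (1).

Let $g$ be an ordinary register that reduces. By (T1), it does not return one of its own arguments. So it returns a ground right side of $\R$, or an argument of an inspected atom $\alpha$. We claim that $\alpha$ was created by a fixed operation. If $g$ applies $\ex$, this is (1). Otherwise $\alpha$ is an $\F$-atom. If an ordinary register above $g$ had created $\alpha$, the arguments of $\alpha$ would be values of forms over the registers above $g$, contrary to (T1).

The value of $g$ is therefore a ground right side or an argument of an atom created by a fixed operation. There are polynomially many such values, and ordinary registers have distinct values.
\end{proof}

\subsection{Bounding the Registers}

\begin{lem}\label{lem:registers}
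Every program is replaced by a program with polynomially many registers.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:tight} we may assume that the program is tight. Fix a witness for each separated leaf.

\medskip\noindent\emph{Choosing the registers to keep.}
Let $K_1$ be the set of ordinary registers that reduce in at least one run. There are at most $2n$ runs, so $K_1$ has polynomial size by Lemma~\ref{lem:few}. In a given run, call an atom \emph{marked} if it is created or inspected by a fixed operation or by a register in $K_1$. Each run has polynomially many marked atoms.

Let $K_2$ be the set of ordinary registers outside $K_1$ whose value in at least one run is a marked atom of that run. Since ordinary registers have distinct values, $K_2$ has polynomial size. We call the remaining ordinary registers \emph{generic}. In every run through it, a generic register creates an unmarked atom. We call this atom \emph{generic} for that run.

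We claim that
\begin{equation}\label{eq:generic}
\text{no operation outside the generic registers creates or inspects a generic atom.}
\end{equation}
For fixed operations and for $K_1$ this holds because generic atoms are unmarked. A register in $K_2$ creates its own value, which differs from the values of the other ordinary registers. It never reduces, so it can inspect an atom only if it applies $\ex$. That atom is marked, by Lemma~\ref{lem:few}(1). This proves~\eqref{eq:generic}.

\medskip\noindent\emph{Replacing the generic registers.}
Change each generic register $g$ so that it carries a fresh public name $c_g$ of its sort, using distinct names for distinct registers. Fix a run of the old program. Define a linear map $\rho$ on the combinations of its created atoms, by recursion on the structure of atoms:
\[
\rho(\alpha)=
\begin{cases}
c_g & \text{if $\alpha$ is the value of the generic register $g$ on this run,}\\
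\alpha & \text{if $\alpha$ is a name that is not generic,}\\
f(\rho v_1,\dots,\rho v_k) & \text{if $\alpha=f(v_1,\dots,v_k)$ is not generic, where $f\in\F\cup\{\ex\}$.}
\end{cases}
\]
In the last case the right side is evaluated. The map is well defined by Lemma~\ref{lem:origin} and (T1).

Let $\theta$ be the endomorphism that sends each $c_g$ on this run to the old value of $g$, and fixes all other names. By structural induction, $\theta\rho$ is the identity. Hence $\rho$ is injective.

We show by induction along the run that each value $v$ computed in the old run becomes $\rho(v)$ in the new one. For forms and group operations this follows from linearity, and for generic registers from the definition. Consider any other operation. By~\eqref{eq:generic}, the atoms that it creates or inspects are not generic.
\begin{itemize}
\item If it is a name, or an application of $f\in\F$ that creates an atom, the claim is the definition of $\rho$.
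\item Suppose it reduces by a rule $l\to r$ under a matching $\sigma$. The atoms matched by non-variable proper subterms of $l$ are inspected. So $\rho$ maps the value of $l'\sigma$ to the value of $l'(\rho\sigma)$, for every proper subterm $l'$ of $l$. The new result is thus the value of $l(\rho\sigma)$, which equals that of $r(\rho\sigma)$. If $r$ is a proper subterm of $l$, this is the image of the old result. If $r$ is ground, its atoms are created by fixed operations, so $\rho$ fixes it.
\item Suppose it is $\ex(u,e)$, and let $(b,e')$ be as in the definition of evaluation. Then $\rho u=\ex(\rho b,\rho e')$, whether $u$ is an inspected atom or $(b,e')=(u,0)$. The new result is therefore $\ex(\rho b,\rho(e'+e))$. This is the image of the old result, both when $e'+e=0$ and when $e'+e\ne0$.
\end{itemize}
Since $\rho$ is injective in every run, guards keep their truth values and witnesses still separate their leaves.

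\medskip\noindent\emph{Reducing the number of fresh names.}
Move the registers $c_g$ to the top of the tree. The only forms that matter now are those at send vertices, at non-generic registers, and in witnesses. Their number $M$ is polynomial. In a plain sort they mention at most $M$ of the names $c_g$.

In any other sort, let $C$ be the free module generated by the names $c_g$ of that sort. The components of the $M$ forms in $C$ span a submodule of rank at most $M$. Over $\ZZ$ as well as over $\ZZ/2$, this submodule lies in a direct summand of the same rank. So some automorphism $\eta$ of $C$ maps it into the span of at most $M$ of the names.

By Lemma~\ref{lem:free}, $\eta$ extends to an automorphism of the algebra of values that fixes all other names. Apply $\eta$ to the $C$-component of each of the $M$ forms. By induction along a run, this changes the value $v$ of each such form, each non-generic register and each scenario term into $\eta(v)$. Guards and witnesses are unaffected. Do this for every sort, and delete the registers $c_g$ that are no longer used.
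\end{proof}

If there are no integral sorts, the coefficients are single bits and Theorem~\ref{thm:small} follows. This already covers exclusive-or.

\subsection{Bounding the Coefficients}

Fix a program with polynomially many registers. Breaks and runs now refer to this program. List the forms that it carries as $y=(y_k)_k$. An \emph{alternative} is a list $y'=(y'_k)_k$, where $y'_k$ has the sort of $y_k$ and is a form over the registers above the vertex carrying $y_k$. We look for an alternative with small coefficients.

Introduce a symbol $Y_k$ for the value of the $k$th form. In each run under $y$, we give every computed value an \emph{expression}, which is a combination of created atoms and symbols $Y_k$.
\begin{itemize}
\item The $k$th form has the expression $Y_k$, and a variable has the expression of the form that binds it.
\item The group operations act on expressions. A register has the expression of its term or operation.
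\item A creating operation has its atom as its expression. When an atom is first created, we \emph{record} expressions for its arguments. For $f\in\F$ these are the expressions of the arguments of the operation. For $\ex(u,e)$ they are the expressions of $b$ and $e'+e$, obtained from those of $u$ and $e$ and, if $u$ is inspected, from the record of $u$.
\item A reducing operation takes the expression of what it returns: its own argument, a recorded argument, or a ground right side.
\end{itemize}
Let $\E$ consist of all these expressions, the expression of $e'+e$ for each $\ex$-operation, the created atoms, and the zero of each sort that has one.

The set $\E$ has polynomial size. Its coefficients have polynomially many bits, because each step at most doubles them and the coefficients of the forms play no part. The expression of a register $g$ mentions $Y_k$ only if $y_k$ is carried by $g$ or by a vertex above $g$. On the left side, this expression is the same in all runs through $g$.

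For an alternative $y'$, define the \emph{formal value} $\sem{e}_{y'}$ of an expression by recursion down the path. The map $\sem{\cdot}_{y'}$ is linear and fixes atoms. It sends $Y_k$ to the result of substituting, for each register in $y'_k$, the formal value of that register's expression. Thus $\sem e_{y'}$ is a combination of the atoms of the \emph{original} run, and $\sem e_y$ is the original value.

We call $y'$ \emph{faithful} for the run if, for all $e_1,e_2\in\E$ of the same sort,
\[
\sem{e_1}_{y'}=\sem{e_2}_{y'}\iff\sem{e_1}_{y}=\sem{e_2}_{y}.
\]

\begin{lem}[Transfer]\label{lem:transfer}
If $y'$ is faithful for a run, there is an injective linear map $\kappa$ with the following property. When the run is repeated with the forms $y'$, each value with expression $e$ becomes $\kappa\sem e_{y'}$.
\end{lem}

\begin{proof}
We define $\kappa$ on atoms in their order of creation, and argue by induction along the run. We maintain that $\kappa$ sends distinct atoms to distinct atoms and fixes names. We also maintain that it sends an atom with head $f$ and recorded expressions $e_1,\dots,e_k$ to the atom $f(\kappa\sem{e_1}_{y'},\dots,\kappa\sem{e_k}_{y'})$. At each point, the formal values of the expressions introduced so far involve only atoms created so far, on whose combinations $\kappa$ is injective.

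Forms and group operations are handled by linearity. To evaluate an operation, one asks only whether two values are equal, whether a value is zero, and whether a value is an atom with a given head. In the last case one continues with the arguments of that atom.

All the values concerned have expressions in $\E$. By faithfulness and injectivity, the first two questions have the same answers as in the original run. Moreover, $\kappa\sem e_{y'}$ is an atom exactly when $\sem e_{y'}$ is a created atom $\alpha$. By faithfulness this happens exactly when $\sem e_y=\alpha$, and then the head and arguments of $\kappa(\alpha)$ are given by the record of $\alpha$.

The operation therefore takes the same course as before. If it reduces, its result is as claimed. If it creates an atom, this atom equals an earlier $\kappa(\alpha')$ exactly when the heads and arguments agree. By faithfulness, this happens exactly when the originally created atom $\alpha$ was $\alpha'$. If $\alpha$ is new, we define $\kappa(\alpha)$ to be the atom just created.
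\end{proof}

We use two standard facts~\cite[Chapters 5 and 17]{Schrijver}. An integer matrix has a basis of its integer kernel of polynomial bit size. A system of linear equations and inequalities that is solvable in the integers has a solution of polynomial bit size.

\begin{lem}\label{lem:coeff}
A program with polynomially many registers is replaced by a program of polynomial size.
\end{lem}

\begin{proof}
We shall find an alternative $y'$ with small coefficients that is faithful for every run. For each separated leaf, it will also leave two forms whose formal values are equal on exactly one side. By Lemma~\ref{lem:transfer}, the resulting program replaces the given one.

The formal value of an expression depends only on the forms of its own sort, so the sorts can be treated separately. In plain and binary sorts we keep the forms unchanged. Fix an integral sort, and consider only the registers, forms and expressions of that sort.

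\medskip\noindent\emph{The left runs.}
Write the left expression of a register $g$ as $b_g+\sum_k c_{gk}Y_k$, where $b_g$ is a combination of atoms. Given an alternative $y'$, let $\varphi$ be the linear map that sends each register to the formal value of its left expression. Define linear maps
\[
B(g)=b_g,\qquad \Theta(g)=g-\sum_k c_{gk}\,y'_k .
\]
Then $\varphi\Theta=B$, and $B$ does not depend on $y'$. Each $y'_k$ occurring in $\Theta(g)$ is a form over registers above $g$. So $\Theta$ is unitriangular, and it is an automorphism of the module generated by any initial segment of a path.

We take the coefficients of $z_k=\Theta^{-1}(y'_k)$ as our unknowns. Conversely, any choice of forms $z_k$ over the permitted registers determines an alternative, by the top-down recursion $y'_k=\Theta(z_k)$. We have
\begin{equation}\label{eq:linear}
\varphi(y'_k)=B(z_k).
\end{equation}
Hence every equality between formal values in a left run is a system of linear equations in $z$. We impose it if it holds for $y$, and impose its negation otherwise.

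\medskip\noindent\emph{A right run.}
Define $\bar b_g$, $\bar c_{gk}$, $\bar\varphi$, $\bar B$ and $\bar\Theta$ in the same way from the expressions of this run, so that $\bar\varphi\bar\Theta=\bar B$. Put $J=\varphi\bar\Theta$. By~\eqref{eq:linear},
\[
J(g)=b_g+\sum_k (c_{gk}-\bar c_{gk})\,B(z_k).
\]
So for a \emph{fixed} form $\beta$, the value $J(\beta)$ is an affine function of $z$.

Let $N$ be the module generated by an initial segment of the registers of the run, and restrict all the maps to $N$. Fix a small basis of $\ker\bar B$. We claim that
\begin{equation}\label{eq:kernels}
\ker\varphi=\ker\bar\varphi
\iff
\operatorname{rank}B=\operatorname{rank}\bar B\ \text{ and }\ J(\beta)=0\text{ for every basis vector }\beta .
\end{equation}
Since $\bar\Theta$ is an automorphism of $N$, the left side says that $\ker J=\ker\bar B$. Also $\operatorname{rank}J=\operatorname{rank}\varphi=\operatorname{rank}B$. Finally, the kernels of two maps of equal rank into free modules coincide as soon as one contains the other. This proves~\eqref{eq:kernels}. Note that the condition on ranks does not involve $z$.

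Let $N_0$ be generated by the registers of the run above its break, or by all its registers if there is no break. Every $y'_k$ evaluated in the run lies in $N_0$. We impose three kinds of constraint.
\begin{enumerate}
\item[(a)] For $y$, the two kernels coincide on $N_0$. We impose the equations $J(\beta)=0$ of~\eqref{eq:kernels} for $N_0$, so that they still coincide for $y'$.

\item[(b)] Suppose that the break has the present sort, and let $N_1$ be generated by $N_0$ and the break. For $y$, the kernels differ on $N_1$. If $B$ and $\bar B$ have different ranks on $N_1$, the kernels differ for every $y'$. Otherwise~\eqref{eq:kernels} gives a basis vector $\beta$ with $J(\beta)\ne0$ for $y$, and we impose this disequation.

\item[(c)] Consider two expressions in $\E$, with difference $b+\sum_k d_kY_k$. The formal value of the difference is $b+\bar\varphi(u)$, where $u=\sum_k d_ky'_k\in N_0$. If $b$ is not in $\bar B(N_0)=\bar\varphi(N_0)$, this value is nonzero for every $y'$. Otherwise fix a small $\beta\in N_0$ with $\bar B(\beta)=b$. The value is then $\bar\varphi(\bar\Theta\beta+u)$. Under (a), it vanishes if and only if
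\[
\varphi(\bar\Theta\beta+u)=J(\beta)+\sum_k d_k\,B(z_k)
\]
vanishes. This is again a system of linear equations in $z$. We impose it or its negation, whichever holds for $y$.
\end{enumerate}

\noindent\emph{Solving the constraints.}
Over all runs we have imposed polynomially many linear vector equations and disequations, with coefficients of polynomial bit size. The $z$ corresponding to $y$ satisfies them. In each disequation, choose a coordinate that is nonzero for this solution, and require it to be at least $1$ or at most $-1$, according to its sign. The resulting integer linear system is solvable, so it has a solution of polynomial bit size.

The recursion $y'_k=\Theta(z_k)$ has polynomial depth and adds polynomially many bits at each level. So $y'$ has polynomial size. It is faithful for the left runs by construction, and for the right runs by (a) and (c). Breaks of the present sort are preserved by (b). Breaks of a plain or binary sort are preserved because the formal values of that sort are unchanged.
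\end{proof}

Theorem~\ref{thm:small} follows from Lemmas~\ref{lem:registers} and~\ref{lem:coeff}, after renaming the public names that do not occur in the scenario.

\section{Decidability}\label{sec:decide}

\begin{thm}[Decidability]\label{thm:main}
Given a theory as in Definition~\ref{def:theory} and two closed replication-free processes, it is decidable whether they are trace equivalent, and whether they are labelled bisimilar. Both problems are \coNEXP-complete. The lower bound holds for a fixed theory.
\end{thm}

We first describe executions symbolically. A \emph{schedule} of a process is a sequence of its transitions in which the side conditions are ignored. The channel and the message chosen by the adversary in each visible step are left as variables. The side conditions become equations, each with a required truth value. A schedule is \emph{enabled} by a choice of recipes if all its equations have the required truth values.

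Every step consumes a prefix or a conditional. A process of size $m$ therefore has at most $2^{\mathrm{poly}(m)}$ schedules, and their terms have polynomial size as directed acyclic graphs. In a scenario, we represent an input by two send vertices, for its channel and its message. We represent an output by a send vertex for its channel, followed by a read vertex.

\begin{proof}[Proof of the upper bounds]
Let the processes be $P$ and $Q$, and let the input have size $m$. We show that inequivalence has certificates that can be checked in exponential time.

\medskip\noindent\emph{Trace equivalence.}
Suppose, by symmetry, that an execution of $P$ with schedule $\pi$ has no match in $Q$. Build a scenario from one path representing its visible steps, with the outputs of $\pi$ as left terms. At the end of the path, attach a leaf for each schedule $\pi'$ of $Q$ whose visible steps have the same directions and sorts. The right terms and right guards of this leaf come from $\pi'$. Attach one more leaf, whose right terms are the left terms and whose left guards are the equations of $\pi$. The scenario has size $2^{\mathrm{poly}(m)}$.

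Let $\Pi$ be the program given by Lemma~\ref{lem:eval}(2) for the recipes of the execution. It has the following property:
\begin{quote}
$\pi$ is enabled, and every $\pi'$ is either not enabled or has a separated leaf.
\end{quote}
By Definition~\ref{def:replace}, every program that replaces $\Pi$ has this property too. By Theorem~\ref{thm:small}, one of them has size $2^{\mathrm{poly}(m)}$. Conversely, by Lemma~\ref{lem:eval}(1), any program with this property yields an execution of $P$ with no match in $Q$. We may thus guess $\pi$ and the program, and check the property by Lemma~\ref{lem:eval}(3).

\medskip\noindent\emph{Labelled bisimilarity.}
Consider the usual game on pairs of configurations, with $P$ on the left. Spoiler wins at once if the frames are not statically equivalent. Otherwise he makes a step on either side, and Duplicator must match it on the other. Duplicator wins if Spoiler has no step. A play has at most $m$ rounds, so the processes are not bisimilar exactly when Spoiler has a winning strategy. Each answer of Duplicator is an extension of a schedule. The tree of plays following a given strategy therefore has $2^{\mathrm{poly}(m)}$ positions, each described by a pair of schedules.

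We turn this tree into a scenario. A position begins with an idle vertex, followed by the send vertices for the label of Spoiler's step, if there are any. After these, attach one leaf for the position itself and one branch for each answer of Duplicator. If the step is an output, each branch starts with a read vertex, whose left term is the output of the left schedule on that branch.

The leaf of a position takes its right terms from the right schedule of that position. Its guards are the equations of Spoiler's step and of \emph{all} schedule extensions that are candidate answers, enabled or not. Each equation is placed on the side to which it belongs. A position with inequivalent frames has only its leaf, with no guards. The scenario has size $2^{\mathrm{poly}(m)}$.

The program given by Lemma~\ref{lem:eval}(2) for Spoiler's recipes has the following property:
\begin{quote}
at every position, either the leaf is separated, or Spoiler has a step which is enabled and all of whose enabled answers are branches of the position.
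\end{quote}
Again the property passes to every replacing program, and so to one of size $2^{\mathrm{poly}(m)}$. Conversely, a program with this property gives Spoiler a winning strategy. He follows the tree with the recipes of the program, and the play stays in the tree until the frames are separated or Duplicator has no answer. We may thus guess the tree and the program, and check the property in exponential time.
\end{proof}

For the lower bound we adapt the idea of~\cite{DeepSec}, where the adversary supplies an exponentially large assignment and the process checks one clause.

\begin{proof}[Proof of the lower bounds]
We reduce from the complement of succinct 3SAT. That problem is \NEXP-complete~\cite{PY}. An instance is a circuit that maps the binary index of a clause to the signs and binary indices of its three variables. Use one plain sort, public symbols $\true$, $\false$, pairing, $\mathsf{sel}$ and $\mathsf{nand}$, the four rules of the truth table of $\mathsf{nand}$, and the rules
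\[
\mathsf{sel}(\false,\langle x,y\rangle)\to x,\qquad \mathsf{sel}(\true,\langle x,y\rangle)\to y .
\]
A message $x$ defines an assignment: the variable with index $b_1\dots b_k$ is true when
\[
\mathsf{sel}(b_k,\dots\mathsf{sel}(b_1,x)\dots)=\true .
\]
Every assignment is defined by some message, namely a complete binary tree.

The process $(\nu d)(\out d\true.\inact\,|\,\out d\false.\inact\,|\,\inp dy.P)$ guesses a bit $y$. In the same way, private channels can bind a variable to a term or to the outcome of a test, and can implement internal choice $\sqcap$. So there is a process $\mathit{Check}(x)$ of polynomial size that silently guesses a clause index, evaluates the circuit, and looks up the three variables in $x$. It continues as $\out a\true.\inact$ if the clause is false, and as $\inact$ otherwise. Let
\[
P=\inp ax.\bigl(\inact\sqcap\out a\true.\inact\bigr),\qquad Q=\inp ax.\bigl(\inact\sqcap\mathit{Check}(x)\bigr).
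\]
If the formula is satisfiable, then after a suitable input $P$ can output and $Q$ cannot. The processes are neither trace equivalent nor bisimilar.

Suppose it is unsatisfiable. Divide the states after the input and before the output into three classes: those that cannot reach the output, those that can reach it from each of their $\tau$-derivatives, and the rest. An enabled output remains enabled under $\tau$-steps, so a state of the third class can silently reach both other classes. Hence states in the same class are bisimilar. After any input, both $P$ and $Q$ are in the third class. They are therefore bisimilar, and so trace equivalent.
\end{proof}

\begin{cor}\label{cor:policy}
Policy satisfaction for bounded systems is \coNEXP-complete, under either equivalence.
\end{cor}

\begin{proof}
The upper bound follows by applying Theorem~\ref{thm:main} to each clause. For the lower bound, take $S=\ite{p=\true}{P}{Q}$ and the single clause $(\emptyset,\,p\mapsto\true,\,p\mapsto\false)$.
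\end{proof}

\section{Use Cases}\label{sec:cases}

Electronic toll collection is one of the use cases of~\cite{KP}. We consider two simplified ways for a car to answer a gantry. In each, the policy asks that two passages of one car look like passages of two cars.

\subsection{A tag based on exclusive-or}

Take the tag of Example~\ref{ex:tag} and the system $\mathsf{Car}[T(p_1)\,|\,T(p_2)]$. The first database assigns the private name $i_1$ to both $p_1$ and $p_2$. The second assigns $i_1$ to $p_1$ and a different private name $i_2$ to $p_2$. Consider the labels
\[
a!\quad a?w_1\quad a!\quad a!\quad a?w_3\quad a!\,.
\]
With the first database, running the sessions one after the other gives $w_2=w_4=h(0,i_1)$. With the second, the four outputs of any execution with these labels are two distinct names and two hashes with different second arguments. So $w_2\ne w_4$, and the policy is violated. In the scenario built in Section~\ref{sec:decide}, the forms $w_2$ and $w_4$ separate the leaf of every enabled schedule of the second system.

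\subsection{A tag based on exponentiation}

Now let the identity be a secret exponent $k$ of an integral sort, and let the tag blind it with a fresh exponent:
\[
T'(k)=(\nu r)\,\out ar.\,\inp ax.\,\out a{\ex(x,r+k)}.\,\inact .
\]
For a public name $c$, the gantry answers the announcement $w$ with $\ex(c,-w)$, and obtains $\ex(c,k)$. Two passages of one car again give equal answers. Passages of two cars give answers with different secrets in their exponents, so the policy is violated.

In neither scheme does any party other than the car read an identity. The violations come from the laws of the operators. If a designer repairs such a scheme, Corollary~\ref{cor:policy} decides whether any attack remains for the given number of passages, however large the adversary's messages may be.

\section{Related Work}\label{sec:related}

The Privacy calculus~\cite{KP} builds on the $\pi$-calculus with groups~\cite{CGG}. Its approach has recently been carried over to purpose compliance with session types~\cite{VKP}. Cortier, Grimm, Lallemand and Maffei~\cite{CGLM} give a type system that proves equivalences of cryptographic protocols. Type systems apply to unbounded processes, but give sufficient conditions only. ProVerif~\cite{BAF} and Tamarin~\cite{BDS} also handle unbounded processes, through a stronger notion of equivalence and without a guarantee of termination.

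For a passive adversary, Abadi and Cortier~\cite{AC} decide static equivalence in subterm convergent theories. Cortier and Delaune~\cite{CD} prove that this decidability combines across disjoint theories, including exclusive-or. For an active adversary, Baudet~\cite{Baudet} decides the equivalence of two constraint systems in subterm convergent theories. Chevalier and Rusinowitch~\cite{CR} give another proof, which represents the adversary by a derivation much as our programs do. Nondeterminism and else-branches were handled for a fixed set of primitives in~\cite{CCD11}. The closest result is that of~\cite{DeepSec}, which proves \coNEXP-completeness for constructor--destructor subterm convergent theories. In that work a failed destructor blocks, whereas we use the equational semantics of~\cite{ABF} and make no distinction between constructors and destructors. Surveys of the area are~\cite{DH,Hitch}.

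Two works address equivalence with group operators directly. Delaune, Kremer and Pasaila~\cite{DKP} decide the equivalence of constraint systems for exclusive-or and Abelian groups, in the absence of other primitives. Baelde, Delaune, Gazeau and Kremer~\cite{BDGK} combine exclusive-or with other primitives, in a procedure that is not guaranteed to terminate. We know of no earlier decidability result for trace equivalence or bisimilarity that combines general cryptographic primitives with exclusive-or or with Diffie--Hellman exponentiation over a group of exponents.

Several ingredients of our proof have antecedents. Replacing the parts of a message that the protocol never examines goes back to Rusinowitch and Turuani~\cite{RT}. It was extended to exclusive-or and exponentiation, for reachability, in~\cite{CKRTxor,CKRTdh}. Making group constraints linear by subtracting what the adversary itself contributed is also known~\cite{CKRTdh,MS,DKP}. Grouping executions by static equivalence is the basis of the partition trees of~\cite{DeepSec}. What we add is the use of breaks to simplify a whole tree of executions at once, and a change of variables that makes the constraints of all these executions linear together.

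\section{Conclusions}

We have shown that trace equivalence and labelled bisimilarity of bounded processes are \coNEXP-complete, for subterm convergent theories combined with exclusive-or, Abelian groups and Diffie--Hellman exponentiation. Anonymity and unlinkability requirements over these primitives can therefore be decided exactly. The bound of Theorem~\ref{thm:small} is polynomial, so the exponential cost comes entirely from the number of schedules.

The result has limits. Our procedure enumerates small attacks and is not meant for implementation as it stands. Exponentiation does not distribute over a group operation on its base, and exponents form a group rather than a field. Primitives such as blind signatures, whose rules build new messages, fall outside Lemma~\ref{lem:few}. Extending the method to these theories, and using the bound to make existing symbolic procedures terminate, are natural next steps.

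\appendix
\section{Encoding}\label{app:enc}

Protocol models often have a single sort, on which all operators act. Consider the unsorted union of a subterm convergent system $\R$, an exclusive-or $\oplus$, an Abelian group $(\cdot,{}^{-1},1)$, and an exponentiation satisfying $(x^y)^z=x^{y\cdot z}$ and $x^1=x$.

Take a binary sort $s$ and an integral sort $s'$. Give the symbols of $\R$ the sort $s$. Add public symbols $\mathsf{up}:s\to s'$ and $\mathsf{down}:s'\to s$, with the rules
\[
\mathsf{down}(\mathsf{up}(x))\to x,\qquad \mathsf{up}(\mathsf{down}(y))\to y .
\]
These rules overlap only with each other, and their critical pairs are joinable. The enlarged system is therefore still subterm convergent. Translate $\oplus$ as the sum of sort $s$, and put
\[
\begin{array}{ll}
x\cdot y=\mathsf{down}(\mathsf{up}(x)+\mathsf{up}(y)),\qquad & x^{-1}=\mathsf{down}(-\mathsf{up}(x)),\\[2pt]
1=\mathsf{down}(0), & x^y=\ex(x,\mathsf{up}(y)).
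\end{array}
\]
In a model of the sorted theory, $\mathsf{up}$ and $\mathsf{down}$ are inverse bijections. Such a model is thus a model of the unsorted theory together with a copy of its carrier, and the free algebras correspond in the same way. Recipes translate in both directions.

A public name $c$ of sort $s'$ appears in the unsorted algebra as one more public name, $\mathsf{down}(c)$. This makes no difference, since there are already infinitely many public names that the processes do not mention. The translation therefore preserves and reflects both equivalences, and Theorem~\ref{thm:main} applies to the unsorted union.

\end{document}
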